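\documentclass[letterpaper]{amsart}

\usepackage[letterpaper,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,stmaryrd,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title[Concentration and Universality for Non-intersecting Brownian Bridges]{A Short Proof of Concentration and Bulk Universality for Non-intersecting Brownian Bridges With Smooth Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give short proofs of two theorems of Aggarwal and Huang on $n$ non-intersecting Brownian bridges confined between two curves. The first says that the bridges concentrate around a smooth limit shape, and the second that their bulk statistics converge to the sine process. We compare the bridges with a single explicit ensemble, which at each time is a change of variables of free fermions in an interval. No result on Dyson Brownian motion is used. The argument requires only five derivatives of the limit shape, and it improves the concentration error to $\mathcal{O}(n^{-1}\log n)$.
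\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preface}

Brownian paths conditioned to avoid one another go back to Dyson \cite{Dys} and de Gennes \cite{dG}. When no walls confine them, they can be studied through random matrices. Their limit shape was predicted in this way by Matytsin \cite{Mat} and derived by Guionnet--Zeitouni \cite{GZ} and Guionnet \cite{Gui}. For Dyson Brownian motion, convergence of the bulk statistics to the sine process is due, in increasing generality, to Johansson \cite{Joh}, Landon--Yau \cite{LY}, and Landon--Sosoe--Yau \cite{LSY}, among others.

No matrix model is known once the paths are confined between two general curves. This case was treated by Aggarwal--Huang \cite{AH}, assuming that the boundary data come from a solution $G$ of
\begin{equation}\label{pde}
\partial_t^2 G+\pi^2(\partial_yG)^{-4}\,\partial_y^2G=0
\end{equation}
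that has $m+1$ bounded derivatives and $\partial_y G$ bounded away from $0$. They showed that the $j$-th of the $n$ paths stays within $n^{2/m-1+o(1)}$ of $G(t,j/n)$ and, for $m\ge 2^{25}$, that the bulk statistics converge to the sine process.

Their concentration proof lowers a barrier through many local steps, following Laslier--Toninelli \cite{LT} and Aggarwal \cite{Agg}. At each point it builds a limit shape of Dyson Brownian motion with a prescribed Taylor expansion of order $m$, and then applies the rigidity theorem of Huang--Landon \cite{HL}. Their universality proof couples the bridges to two Dyson Brownian motions and applies \cite{LY,LSY}. We know of no other proof of either theorem.

The purpose of this paper is to prove both theorems directly. Let us describe how.

For concentration, we prescribe the one-time marginals of the comparison ensemble first, and find its dynamics afterwards. We take the ground state of free fermions in an interval, whose rigidity is elementary, and move its particles by the map $G(t,\cdot)$. The resulting laws are \emph{exactly} the marginals of non-intersecting Brownian motions reweighted by $\exp(-\int V\,dt)$, for an explicit potential $V$. A computation with divided differences shows that, near the limit shape, the gradient of $n^{-1}V$ is the left side of \eqref{pde}, up to a small error. So, after a small concave function of time is added to $G$, the reweighting pushes every path upward. The four functions inequality then bounds the original bridges by the reweighted ones, on the whole domain at once.

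For universality, we look at a long and narrow window of paths and compare it with paths between two straight walls, which relax to the same ground state. The four functions inequality now bounds ratios of partition functions. It shows that the middle particles, given the others at the same time, form an orthogonal polynomial ensemble, up to a factor $1+o(1)$ in the density. Two interpolation estimates identify the limit of its kernel.

Several of these ideas come from earlier work. Comparison with a strict supersolution is the principle behind \cite{LT,Agg,AH}. Monotonicity and positive association for Brownian bridges appear in Corwin--Hammond \cite{CH} and Ganguly--Hegde \cite{GH}. Recovering a potential from a density and a velocity field is the basic computation of Nelson's stochastic mechanics \cite{Nel}, which we use in the Euclidean form of Zambrini \cite{Zam}. Our formula for the gradient of $V$ is a finite-$n$ counterpart of the collective field computations of \cite{JS,Mat}. Changes of variables in log-gases were used by Shcherbina \cite{Shc} and Bekerman--Figalli--Guionnet \cite{BFG}, and conditioning on distant particles by Erd\H{o}s--Ram\'irez--Schlein--Yau \cite{ERSY}. Our Proposition~\ref{kernel} is a variant, uniform in the exterior configuration, of a theorem of Kuijlaars--Mi\~na-D\'iaz \cite{KM}. Its proof combines Lubinsky's comparison of reproducing kernels \cite{Lub} with sampling by Gaussian-damped sinc functions \cite{SS}. The sine process has recently been characterized through loop equations \cite{BH} and DLR equations \cite{Ass}; we do not use those results.

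\subsection{Non-Intersecting Brownian Bridges}

In this section we fix notation for the model. We write $\llbracket a,b\rrbracket=[a,b]\cap\mathbb{Z}$. Inequalities, minima $\wedge$, and maxima $\vee$ of tuples or of paths are taken coordinatewise and pointwise in time.

\begin{definition}\label{model}
Fix a time interval $[a,b]$, a variance $\sigma>0$, and an integer $k\ge1$. For $\bm u,\bm v\in\mathbb{R}^k$, let $\mathsf W^{\bm u;\bm v}$ be the law of $k$ independent Brownian bridges of variance $\sigma$ from $\bm u$ to $\bm v$, multiplied by the Gaussian transition density from $\bm u$ to $\bm v$. For continuous $f<g$, let $\Omega_{f;g}$ be the set of continuous $\bm x=(x_1,\ldots,x_k)$ with $g>x_1>\cdots>x_k>f$ on $[a,b]$. The boundary data $(\bm u;\bm v;f;g)$ are \emph{strict} if these inequalities hold for $\bm u$ at time $a$ and for $\bm v$ at time $b$. In that case the \emph{partition function} $Z_{f;g}^{\bm u;\bm v}=\mathsf W^{\bm u;\bm v}(\Omega_{f;g})$ is positive, and we let $\mathfrak Q_{f;g}^{\bm u;\bm v}$ be $\mathsf W^{\bm u;\bm v}$ restricted to $\Omega_{f;g}$ and normalized. If some endpoints meet each other or a wall, then $\mathfrak Q_{f;g}^{\bm u;\bm v}$ is understood, as usual, as a weak limit of these laws for strict data.
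\end{definition}

The \emph{Gibbs property} is immediate from this definition. Given everything outside of some consecutive paths on a subinterval of time, these paths have the law $\mathfrak Q$ with the induced boundary data.

\subsection{Results}

In this section we state our results, under the following assumption.

\begin{assumption}\label{assume}
Fix $\varepsilon\in(0,1)$ and $B_0>1$. Let $n\ge2$ be an integer, let $T\in(0,B_0]$, and set $\mathfrak R=[0,T]\times[0,1]$. Let $G\in\mathcal C^5(\mathfrak R)$ solve \eqref{pde}. Suppose that $\partial_yG\le-\varepsilon$, and that all partial derivatives of $G$ of orders $1$ through $5$ are at most $B_0$ in absolute value. Set $f(t)=G(t,1)$ and $g(t)=G(t,0)$. Let $\varkappa\ge0$, and suppose that
\[
|u_j-G(0,j/n)|\le\varkappa,\qquad |v_j-G(T,j/n)|\le\varkappa,\qquad\text{for each } j\in\llbracket1,n\rrbracket.
\]
Sample $\bm x=(x_1,\ldots,x_n)$ on $[0,T]$ from $\mathfrak Q_{f;g}^{\bm u;\bm v}$, with variance $\sigma=n^{-1}$.
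\end{assumption}

The first result is the concentration bound; it is proven in Section~\ref{ConcentrationProof}.

\begin{thm}\label{concentration}
Adopt Assumption~\ref{assume}. There is a constant $c=c(\varepsilon,B_0)>0$ such that, for every $r\ge c^{-1}\log n$,
\[
\mathbb P\Big[\max_{j\in\llbracket1,n\rrbracket}\ \sup_{t\in[0,T]}\big|x_j(t)-G(t,j/n)\big|>\varkappa+\frac rn\Big]\le e^{-cr}.
\]
\end{thm}

The second concerns bulk statistics; it is proven in Section~\ref{Bulk}. Here $\varepsilon$, $B_0$, $k$, and $F$ are fixed, and all other data may depend on $n$. We write $\mathcal K_{\sin}(x,y)=\frac{\sin\pi(x-y)}{\pi(x-y)}$.

\begin{thm}\label{universality}
Adopt Assumption~\ref{assume}, with $\varkappa\le n^{1/70-1}$. Let $(t_0,y_0)\in\mathfrak R$ satisfy $\dist((t_0,y_0),\partial\mathfrak R)\ge n^{-1/2}$. Set $\theta=-\partial_yG(t_0,y_0)$ and $z_j=\theta^{-1}n\,(x_j(t_0)-G(t_0,y_0))$. For any integer $k\ge1$ and continuous, compactly supported $F:\mathbb R^k\to\mathbb R$,
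\[
\lim_{n\to\infty}\mathbb E\Big[\sum_{j_1,\ldots,j_k\ \mathrm{distinct}}F(z_{j_1},\ldots,z_{j_k})\Big]=\int_{\mathbb R^k}F(\bm a)\det\big[\mathcal K_{\sin}(a_i,a_j)\big]_{i,j=1}^k\,d\bm a.
\]
\end{thm}

\begin{rem}
Assumption 1.3 of \cite{AH}, for any $m\ge4$ and $\delta<1/(5m^2)$, implies Assumption~\ref{assume} with $T=L^{-1}$. Taking $r$ to be a large multiple of $(\log n)^2$ in Theorem~\ref{concentration} gives \cite[Theorem 1.4]{AH}, with the error $n^{2/m+\delta-1}$ there replaced by $n^{-1}(\log n)^2$. Since $\delta<1/80$, Theorem~\ref{universality} gives \cite[Theorem 1.5]{AH}, and removes its condition $m\ge2^{25}$. We have corrected two normalizations in the arXiv statement of the latter. The mean spacing is $\theta/n$, so the scale factor is $\theta^{-1}n$ rather than $\theta n$; and the $k$-point correlation function is $n!/(n-k)!$ times the marginal density.
\end{rem}

\begin{rem}
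It suffices to prove both theorems for strict data, which we assume from now on. Indeed, the event in Theorem~\ref{concentration} is open, and the sum in Theorem~\ref{universality} is a bounded continuous function of $\bm x$ for each fixed $n$. Our estimates are uniform in the data and tolerate a small increase of $\varkappa$, so they pass to weak limits.
\end{rem}

\subsection{Outline}

In Section~\ref{Preliminaries} we record a correlation inequality and two classical facts about free fermions. In Section~\ref{ConcentrationProof} we deduce Theorem~\ref{concentration} from the existence of a comparison ensemble, which we construct in Section~\ref{Trial}. In Section~\ref{Bulk} we prove Theorem~\ref{universality}. Unless stated otherwise, $c>0$, $C>1$, and implicit constants depend only on $(\varepsilon,B_0)$ and may change between appearances.

\section{A Correlation Inequality and Free Fermions}\label{Preliminaries}

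In this section we collect the general facts used in both proofs.

\subsection{The Four Functions Inequality}

We use the theorem of Ahlswede--Daykin \cite{AD} in the form given by Karlin--Rinott \cite[Theorem 2.1]{KR}. It states that, if measurable functions $F_1,F_2,F_3,F_4\ge0$ on $\mathbb R^p$ satisfy $F_1(\xi)F_2(\xi')\le F_3(\xi\wedge\xi')F_4(\xi\vee\xi')$ for all $\xi,\xi'$, then $\int F_1\int F_2\le\int F_3\int F_4$. The next lemma transfers this to paths.

\begin{lem}\label{four}
Let $\mathscr A,\mathscr B,\mathscr A',\mathscr B'$ be Borel sets of $k$-tuples of continuous paths on $[a,b]$, and let $\phi\ge0$ be continuous on $\mathscr B\cup\mathscr B'$. Suppose that
\[
\bm x\wedge\bm w\in\mathscr A',\qquad\bm x\vee\bm w\in\mathscr B',\qquad\phi(\bm w)\le\phi(\bm x\vee\bm w),\qquad\text{for all }\bm x\in\mathscr A,\ \bm w\in\mathscr B.
\]
Then, for any $\bm u,\bm v,\bm u',\bm v'\in\mathbb R^k$,
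\[
\mathsf W^{\bm u;\bm v}(\mathscr A)\int_{\mathscr B}\phi\,d\mathsf W^{\bm u';\bm v'}\le\mathsf W^{\bm u\wedge\bm u';\bm v\wedge\bm v'}(\mathscr A')\int_{\mathscr B'}\phi\,d\mathsf W^{\bm u\vee\bm u';\bm v\vee\bm v'}.
\]
\end{lem}

\begin{proof}
By inner regularity, we may assume that $\mathscr A$ and $\mathscr B$ are compact. We may then shrink $\mathscr A'$ and $\mathscr B'$ to the compact sets of all $\bm x\wedge\bm w$ and all $\bm x\vee\bm w$. Let $\pi_m$ restrict a path to the $2^m-1$ interior dyadic points of $[a,b]$. For a continuous function $F\ge0$ on a compact set $\mathscr S$, put
\[
F_m(\xi)=\max\{F(\bm x):\bm x\in\mathscr S,\ \pi_m\bm x=\xi\},\qquad\max\emptyset=0.
\]
This function is upper semicontinuous, and by compactness $F_m(\pi_m\bm x)$ decreases to $F(\bm x)\mathbf 1_{\mathscr S}(\bm x)$ for every $\bm x$.

Apply this with $(F,\mathscr S)$ equal to $(1,\mathscr A)$, $(\phi,\mathscr B)$, $(1,\mathscr A')$, and $(\phi,\mathscr B')$. The four resulting functions satisfy the hypothesis of the four functions theorem. So do the densities of $\pi_m$ under the four measures $\mathsf W$, because they are products of Gaussian kernels and $pq+p'q'\le(p\wedge p')(q\wedge q')+(p\vee p')(q\vee q')$ for real $p,q,p',q'$. Apply the theorem to the products of these functions and densities, and let $m\to\infty$.
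\end{proof}

If $f\le f'$, $g\le g'$, $\bm x\in\Omega_{f;g}$, and $\bm w\in\Omega_{f';g'}$, then $\bm x\wedge\bm w\in\Omega_{f;g}$ and $\bm x\vee\bm w\in\Omega_{f';g'}$. So the case $\phi=1$ of the lemma gives
\begin{equation}\label{ratio}
Z_{f;g}^{\bm u;\bm v}\,Z_{f';g'}^{\bm u';\bm v'}\le Z_{f;g}^{\bm u\wedge\bm u';\bm v}\,Z_{f';g'}^{\bm u\vee\bm u';\bm v'},\qquad\text{if }\bm v\le\bm v',\ f\le f',\ g\le g'.
\end{equation}

\subsection{Free Fermions in an Interval}

We write $A[s_0,\ldots,s_k]$ for the divided difference of a function $A$. It is symmetric in the $s_i$, and its derivative in $s_0$ is $A[s_0,s_0,s_1,\ldots,s_k]$. By the Hermite--Genocchi formula it is an average of $A^{(k)}/k!$, so it is bounded if $A\in\mathcal C^k$ and Lipschitz if $A\in\mathcal C^{k+1}$.

Let $\varphi_k(\vartheta)=(2/\pi)^{1/2}\sin k\vartheta$, for $k\ge1$; these form an orthonormal basis of $L^2[0,\pi]$. For $\bm k=(k_1<\cdots<k_d)$, set $\Psi_{\bm k}(\bm\vartheta)=\det[\varphi_{k_i}(\vartheta_j)]$. We have $\sin k\vartheta=\sin\vartheta\cdot\mathsf U_{k-1}(\cos\vartheta)$, where the Chebyshev polynomial $\mathsf U_{k-1}$ has degree $k-1$ and leading coefficient $2^{k-1}$. Hence, on the chamber $0<\vartheta_1<\cdots<\vartheta_d<\pi$, the \emph{ground state} $\Psi=|\Psi_{(1,\ldots,d)}|$ is
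\begin{equation}\label{ground}
\Psi(\bm\vartheta)=c_d\prod_{j}\sin\vartheta_j\prod_{i<j}(\cos\vartheta_i-\cos\vartheta_j).
\end{equation}
Its square is a probability density on this chamber. The associated point process is determinantal with kernel $\sum_{k\le d}\varphi_k(\vartheta)\varphi_k(\vartheta')$; see \cite[Section 3.2]{AGZ}.

\begin{lem}\label{rigid}
There is an absolute constant $c>0$ with the following property. If $d\ge2$, $r\ge c^{-1}\log d$, and $\bm\vartheta$ has density $\Psi^2$, then $\max_j|\vartheta_j-\frac{\pi j}{d+1}|\le\frac rd$ with probability at least $1-e^{-cr}$.
\end{lem}

\begin{proof}
The number of points in $[0,\vartheta]$ has the law of a sum of independent Bernoulli variables \cite[Theorem 7]{HKPV}. Its mean is $\sum_{k\le d}\int_0^\vartheta\varphi_k^2=d\vartheta/\pi+\mathcal O(\log d)$. Its variance is
\[
\sum_{k\le d<l}\Big(\int_0^\vartheta\varphi_k\varphi_l\Big)^2\le\sum_{k\le d<l}\frac1{(l-k)^2}=\mathcal O(\log d).
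\]
Apply Bernstein's inequality at those points $\vartheta=\frac{\pi j}{d+1}\pm\frac rd$ that lie in $[0,\pi]$, and take a union bound.
\end{proof}

The next lemma says that the ground state dominates after a long time.

\begin{lem}\label{relax}
Consider $d$ paths of variance $1$, on a time interval of length $\tau\ge8d^4$, between constant walls $f$ and $g=f+d+1$. For strict data, we have
\[
Z_{f;g}^{\bm u;\bm v}=\big(1+\mathcal O(e^{-d})\big)\,c(d,\tau)\,\Psi(\bm\vartheta^{\bm u})\Psi(\bm\vartheta^{\bm v}),
\]
where $\bm\vartheta^{\bm u}$ lists the angles $\pi(u_j-f)/(d+1)$ in increasing order, and the implicit constant is absolute.
\end{lem}

\begin{proof}
By the Karlin--McGregor formula \cite{KMcG}, $Z_{f;g}^{\bm u;\bm v}=\det[p(u_i,v_j)]$, where $p$ is the time $\tau$ heat kernel killed at the walls. Expanding $p$ in eigenfunctions and applying the Cauchy--Binet formula gives
\[
Z_{f;g}^{\bm u;\bm v}=\Big(\frac{\pi}{d+1}\Big)^d\sum_{\bm k}\exp\Big(-\frac{\pi^2\tau|\bm k|^2}{2(d+1)^2}\Big)\Psi_{\bm k}(\bm\vartheta^{\bm u})\Psi_{\bm k}(\bm\vartheta^{\bm v}).
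\]
Let $\bm k\ne(1,\ldots,d)$ and $\kappa=k_d>d$, and set $s_j=\cos\vartheta_j$. Column operations give
\[
|\Psi_{\bm k}|/\Psi=2^{-d(d-1)/2}\,\big|\det\big[\mathsf U_{k_i-1}[s_1,\ldots,s_j]\big]_{i,j=1}^d\big|.
\]
On $[-1,1]$ we have $|\mathsf U_{k_i-1}|\le\kappa$, and by the Markov brothers' inequality each derivative increases the supremum by a factor of at most $\kappa^2$. So every entry is at most $\kappa^{2d}$, and $|\Psi_{\bm k}|/\Psi\le\kappa^{3d^2}$. At most $\kappa^d$ tuples have $k_d=\kappa$, and for each of them $|\bm k|^2$ exceeds its minimum by at least $\kappa^2-d^2\ge\kappa$. Relative to the leading term, the others thus contribute at most $\sum_{\kappa>d}\kappa^{7d^2}e^{-\tau\kappa/d^2}\le\sum_{\kappa>d}e^{-\kappa}\le e^{-d}$.
\end{proof}

\section{Proof of the Concentration Estimate}\label{ConcentrationProof}

In this section we deduce Theorem~\ref{concentration} from the following proposition, which is proven in Section~\ref{Trial}. It provides an ensemble that is pushed upward by an increasing weight and nevertheless stays near $G$.

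\begin{prop}\label{trial}
Adopt Assumption~\ref{assume}. There are constants $c>0$ and $C_1>1$ such that the following holds for all $\eta\in[c^{-1}n^{-1}\log n,1]$ and $a\in[0,B_0]$. Define
\[
h(t)=a+C_1\eta\,t(T-t),\qquad\mathscr T_\rho=\Big\{\bm w:\max_{j\in\llbracket1,n\rrbracket}\sup_{t\in[0,T]}|w_j(t)-G(t,j/n)-h(t)|\le\rho\Big\}.
\]
There are strict boundary data $(\bm u';\bm v';f';g')$ and a bounded continuous function $\phi:\Omega_{f';g'}\to(0,\infty)$ with the following three properties.
\begin{enumerate}
\item We have $\bm u'\ge\bm u+a-\varkappa-\eta$, $\bm v'\ge\bm v+a-\varkappa-\eta$, $f'\ge f+a-2\eta$, and $g'\ge g+a-\eta$.
\item If $\bm w\le\bm w'$ both lie in $\Omega_{f';g'}\cap\mathscr T_{2\eta}$, then $\phi(\bm w)\le\phi(\bm w')$.
\item The probability measure $\mathfrak P$ proportional to $\phi\,d\mathfrak Q_{f';g'}^{\bm u';\bm v'}$ satisfies $\mathfrak P(\mathscr T_\eta)\ge1-e^{-cn\eta}$.
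\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{concentration}]
Let $\eta$ be as in Proposition~\ref{trial}, and set
\[
M(\bm x)=\max_{j,t}\big(x_j(t)-G(t,j/n)-C_1\eta\,t(T-t)\big).
\]
Since $x_j<g$, we have $M\le B_0$. Fix $a\in[\varkappa+2\eta,B_0]$ and apply the proposition. By its first property, $(\bm u';\bm v';f';g')\ge(\bm u;\bm v;f;g)$. Define
\begin{align*}
\mathscr A&=\Omega_{f;g}\cap\{a+\eta<M\le a+2\eta\},&\mathscr A'&=\Omega_{f;g},\\
\mathscr B&=\Omega_{f';g'}\cap\mathscr T_\eta,&\mathscr B'&=\Omega_{f';g'}\setminus\mathscr T_\eta.
\end{align*}
Let $\bm x\in\mathscr A$ and $\bm w\in\mathscr B$. Then $\bm x\wedge\bm w\in\mathscr A'$. Since $M(\bm x)>a+\eta$, we have $\bm x\vee\bm w\in\mathscr B'$. Since $M(\bm x)\le a+2\eta$, we have $\bm x\vee\bm w\in\mathscr T_{2\eta}$, and so $\phi(\bm w)\le\phi(\bm x\vee\bm w)$. Thus Lemma~\ref{four} applies. After normalization it reads $\mathbb P[\mathscr A]\,\mathfrak P(\mathscr B)\le\mathfrak P(\mathscr B')$, and therefore
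\[
\mathbb P[a+\eta<M\le a+2\eta]\le2e^{-cn\eta}.
\]
Summing over $a\in\{\varkappa+2\eta,\varkappa+3\eta,\ldots\}\cap[0,B_0]$ gives $\mathbb P[M>\varkappa+3\eta]\le2B_0ne^{-cn\eta}$. Off this event, $x_j(t)-G(t,j/n)\le\varkappa+(3+C_1B_0^2)\eta$ for all $(j,t)$.

For the lower bound, apply this to the paths $-x_{n+1-j}$. They satisfy Assumption~\ref{assume} with $G$ replaced by $-G(t,1-y)$ and $\varkappa$ replaced by $\varkappa+B_0/n$; the shift of index costs another $B_0/n$. The theorem follows on choosing $\eta$ so that $r/n=(3+C_1B_0^2+2B_0)\eta$ and decreasing $c$. If this makes $\eta>1$, then $r/n>B_0$ and the event in the theorem is empty.
\end{proof}

\section{The Comparison Ensemble}\label{Trial}

In this section we prove Proposition~\ref{trial}, whose notation we adopt. The constant $C_1$ is chosen in Section~\ref{Force}. By taking $c$ small, we may assume that $n$ and $n\eta/\log n$ are large.

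\subsection{An Ensemble With Prescribed Marginals}

We first extend $G$ in the variable $y$, so as to place $n$ further paths on each side of the original ones. The extension need not solve \eqref{pde}. Higher order reflection across $y=0$ and $y=1$ extends $G$ to a function $\widetilde G\in\mathcal C^5([0,T]\times[-1,2])$ with derivatives bounded by $C$. Then $\partial_y\widetilde G\le-\varepsilon/2$ for $y\in[-c_0,1+c_0]$, where $c_0=c_0(\varepsilon,B_0)\in(0,\frac12)$. Let $\chi$ be a smooth cutoff supported in this interval and equal to $1$ on $[0,1]$, and set
\[
\Gamma(t,y)=h(t)+G(t,0)+\int_0^y\big(\chi\,\partial_y\widetilde G-(1-\chi)\big)\,dy',\qquad y\in[-1,2].
\]
Integrating by parts shows that $\Gamma-h$ is $\mathcal C^5$, with derivatives bounded by $C$. Moreover, $\Gamma=G+h$ for $y\in[0,1]$; we have $\partial_y\Gamma\le-\varepsilon/2$ everywhere; and $\partial_y\Gamma=-1$ for $y\notin(-\frac12,\frac32)$.

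We use $d=3n-1$ particles, indexed by $j\in\llbracket1-n,2n-1\rrbracket$. At time $t$ they lie in the convex set
\[
D_t=\{\bm x:\Gamma(t,-1)>x_{1-n}>\cdots>x_{2n-1}>\Gamma(t,2)\}.
\]
At a point $x=\Gamma(t,y)$, define the angle $\vartheta$, the velocity $U$, and its primitive $S$ by
\[
\vartheta(t,x)=\frac{\pi(y+1)}3,\qquad U(t,x)=\partial_t\Gamma(t,y),\qquad S(t,x)=\int_{\Gamma(t,0)}^xU(t,x')\,dx'.
\]
For $\bm x\in D_t$, set
\begin{equation}\label{definitions}
\begin{aligned}
R(t,\bm x)&=\Psi\big((\vartheta(t,x_j))_j\big)\prod_j|\partial_x\vartheta(t,x_j)|^{1/2},\qquad\psi_\pm=R\exp\Big(\pm n\sum_jS(t,x_j)\Big),\\
V(t,\bm x)&=\frac{\nabla^2R}{2nR}+n\sum_j\Big(\partial_tS+\frac{U^2}2\Big)(t,x_j),
\end{aligned}
\end{equation}
where $\nabla^2=\sum_j\partial_{x_j}^2$. Thus $R(t,\cdot)^2$ is the probability density of the configuration whose angles have density $\Psi^2$. The next lemma is proven in Section~\ref{Force}.

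\begin{lem}\label{force}
If $C_1=C_1(\varepsilon,B_0)$ is large enough, then $V$ is continuous, $|V|\le Cn^2$, and $\partial_{x_i}V(t,\bm x)\le0$ for every $i\in\llbracket1,n\rrbracket$ and every $\bm x\in D_t$ with $\max_j|x_j-\Gamma(t,j/n)|\le2\eta$.
\end{lem}

Let $\mathsf W=\iint\mathsf W^{\bm p;\bm q}\,d\bm p\,d\bm q$ be the Wiener measure of variance $n^{-1}$ on $d$ paths, started from Lebesgue measure. Define
\begin{equation}\label{measure}
\mathfrak M(d\bm w)=\psi_-(0,\bm w(0))\,\phi(\bm w)\,\psi_+(T,\bm w(T))\,\mathbf 1\{\bm w(t)\in D_t\text{ for all }t\}\,\mathsf W(d\bm w),
\end{equation}
where $\phi(\bm w)=\exp\big(-\int_0^TV(t,\bm w(t))\,dt\big)$.

\begin{lem}\label{marginal}
The measure $\mathfrak M$ is a probability measure, under which $\bm w(t)$ has density $R(t,\cdot)^2$ for each $t\in[0,T]$.
\end{lem}

\begin{proof}
The density $R^2$ is transported by the flow that moves each particle with velocity $U$. So $\partial_tR^2+\sum_j\partial_{x_j}(U(t,x_j)R^2)=0$, that is,
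\[
\partial_tR+\sum_j\Big(U(t,x_j)\,\partial_{x_j}R+\frac12\partial_xU(t,x_j)\,R\Big)=0.
\]
When $(\pm\partial_t+\frac1{2n}\nabla^2)\psi_\pm$ is expanded, the terms carrying the sign $\pm$ add up to a multiple of this expression. The remaining terms give
\[
\Big(\pm\partial_t+\frac1{2n}\nabla^2\Big)\psi_\pm=V\psi_\pm.
\]
The functions $\psi_\pm$ and $V$ are bounded, and $\psi_\pm(t,\cdot)$ vanishes on $\partial D_t$. By It\^o's formula up to the exit time, for a Brownian motion started from $\bm x\in D_t$ at time $t$,
\[
\psi_+(t,\bm x)=\mathbb E\Big[e^{-\int_t^TV(s,\bm w(s))\,ds}\,\psi_+(T,\bm w(T))\,\mathbf 1\{\bm w(s)\in D_s\text{ for all }s\in[t,T]\}\Big].
\]
The same formula holds for $\psi_-$ with time reversed. Under $\mathsf W$, the point $\bm w(t)$ is distributed as Lebesgue measure, and given it the past and the future are independent Brownian motions. Hence $\bm w(t)$ has density $\psi_-\psi_+=R^2$ under $\mathfrak M$.
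\end{proof}

\begin{proof}[Proof of Proposition~\ref{trial}]
Let $\mathscr E$ be the event that $|w_j(t)-\Gamma(t,j/n)|\le\eta$ for all $d$ paths and all $t$. We first show that
\begin{equation}\label{tube}
\mathfrak M(\mathscr E)\ge1-e^{-cn\eta}.
\end{equation}
Divide $[0,T]$ into at most $Cn^4$ intervals of length at most $n^{-4}$. By Lemmas~\ref{marginal} and~\ref{rigid}, outside of an event of probability $Cn^4e^{-cn\eta}$, we have $|w_j(t)-\Gamma(t,j/n)|\le\eta/2$ for all $j$ and all endpoints $t$ of these intervals. A Brownian motion of variance $n^{-1}$ moves by more than $n^{-1}$ during one such interval with probability at most $4e^{-n^3/2}$. The density in \eqref{measure} is at most $e^{Cn^2}$, and $D_0$ has volume at most $C^n$. So the $\mathfrak M$-probability that some path does so in some interval is at most $e^{Cn^2-n^3/2}$. Since $\eta\le1$ and $n\eta/\log n$ is large, \eqref{tube} follows.

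Now condition on $\bm w(0)$, on $\bm w(T)$, and on the paths $w_j$ with $j\notin\llbracket1,n\rrbracket$. By \eqref{tube}, we can fix a value of these data for which the conditional probability of $\mathscr E$ is at least $1-e^{-cn\eta}$. In particular, the fixed data obey the bounds defining $\mathscr E$. Set $f'=w_{n+1}$ and $g'=w_0$, and let $\bm u'$ and $\bm v'$ be the endpoints of $(w_1,\ldots,w_n)$. Regard $\phi$ as a function of these $n$ paths. By \eqref{measure}, their conditional law is $\mathfrak P$, which gives the third property. The first follows from the bounds defining $\mathscr E$, as $h\ge a$ and $\Gamma(t,1+n^{-1})\ge f(t)+a-Cn^{-1}\ge f(t)+a-\eta$. For the second, integrate the inequality of Lemma~\ref{force} along the segment from $\bm w(t)$ to $\bm w'(t)$, which stays in the convex set where that inequality holds.
\end{proof}

\subsection{Proof of Lemma~\ref{force}}\label{Force}

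In this section we compute the gradient of $V$. Until $C_1$ is chosen, constants do not depend on it.

\begin{proof}[Proof of Lemma~\ref{force}]
Fix $t$, and let primes denote derivatives in $x$. Set
\[
s=\cos\vartheta,\qquad b=|\vartheta'|^{1/2}\sin\vartheta,\qquad\alpha=(\vartheta')^2=\frac{\pi^2}{9(\partial_y\Gamma)^2}.
\]
By \eqref{ground}, $R=c_d\,\Delta\prod_jb(x_j)$, where $\Delta=\prod_{i<j}(s_i-s_j)$ and $s_j=s(x_j)$. The chain rule gives
\[
\frac{\partial_{x_i}^2R}R=A_2(s_i)\frac{\partial_{s_i}^2\Delta}\Delta+A_1(s_i)\frac{\partial_{s_i}\Delta}\Delta+A_0(s_i),
\]
where we regard
\[
A_2=(s')^2=(1-s^2)\alpha,\qquad A_1=s''+\frac{2s'b'}b,\qquad A_0=\frac{b''}b
\]
as functions of $s\in[-1,1]$. For $\vartheta\notin(\frac\pi6,\frac{5\pi}6)$ we have $\vartheta'=-\frac\pi3$, so there $(A_2,A_1,A_0)=\frac{\pi^2}9(1-s^2,-3s,-1)$. Away from $\vartheta\in\{0,\pi\}$, the map $x\mapsto s$ is a $\mathcal C^5$ diffeomorphism and $b$ is bounded below. Hence $\|A_k\|_{\mathcal C^{k+2}[-1,1]}\le C$ for each $k\in\{0,1,2\}$.

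We have $\partial_{s_i}\Delta/\Delta=\sum_j(s_i-s_j)^{-1}$ and $\partial_{s_i}^2\Delta/\Delta=\sum_{j\ne k}(s_i-s_j)^{-1}(s_i-s_k)^{-1}$, where $j,k\ne i$. Summing over $i$, the singular terms combine into divided differences:
\begin{equation}\label{bohm}
\frac{\nabla^2R}R=2\sum_{i<j<k}A_2[s_i,s_j,s_k]+\sum_{i<j}A_1[s_i,s_j]+\sum_iA_0(s_i).
\end{equation}
Differentiating, and adding $\mathcal O(n)$ bounded terms with repeated indices, we obtain
\begin{equation}\label{gradient}
\partial_{s_i}\frac{\nabla^2R}R=\sum_{j,k}A_2[s_i,s_i,s_j,s_k]+\mathcal O(n).
\end{equation}

Suppose that $\max_j|x_j-\Gamma(t,j/n)|\le2\eta$. Then $s_j=\cos\frac{\pi(j+n)}{3n}+\mathcal O(\eta)$. The summand in \eqref{gradient} is Lipschitz because $A_2\in\mathcal C^4$. So, up to an error $\mathcal O(n^2\eta)$, the right side is $9n^2$ times the left side of the identity
\begin{equation}\label{arcsine}
\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi A[s,s,\cos\beta,\cos\beta']\,d\beta\,d\beta'=A[s,s,1,-1],
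\end{equation}
at $A=A_2$ and $s=s_i$. This identity holds for all $A\in\mathcal C^3[-1,1]$. Indeed, if $A(s)=(z-s)^{-1}$ with $z>1$, then $A[s_0,\ldots,s_k]=\prod_l(z-s_l)^{-1}$. Both sides then equal $(z-s)^{-2}(z^2-1)^{-1}$, since $\frac1\pi\int_0^\pi\frac{d\beta}{z-\cos\beta}=(z^2-1)^{-1/2}$. Expanding in $z^{-1}$ gives \eqref{arcsine} for polynomials, which are dense in $\mathcal C^3$.

Since $A_2=(1-s^2)\alpha$, we have $A_2[s,1,-1]=-\alpha$, and so the right side of \eqref{arcsine} is $-d\alpha/ds$. Multiplying \eqref{gradient} by $s'(x_i)/2n$ and writing $x_i=\Gamma(t,y_i)$, we find
\[
\partial_{x_i}\frac{\nabla^2R}{2nR}=-\frac{9n}2\,\alpha'(x_i)+\mathcal O(n\eta)=n\pi^2\,\frac{\partial_y^2\Gamma}{(\partial_y\Gamma)^4}(t,y_i)+\mathcal O(n\eta).
\]
For the other term of $V$, we have $\partial_x(\partial_tS+U^2/2)=\partial_tU+U\partial_xU=\partial_t^2\Gamma$. Therefore
\[
n^{-1}\partial_{x_i}V=\big(\partial_t^2\Gamma+\pi^2(\partial_y\Gamma)^{-4}\partial_y^2\Gamma\big)(t,y_i)+\mathcal O(\eta).
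\]
The expression in parentheses is $C$-Lipschitz in $y$, and by \eqref{pde} it equals $\partial_t^2h=-2C_1\eta$ for $y\in[0,1]$. If $i\in\llbracket1,n\rrbracket$, then $y_i$ is within $\mathcal O(\eta)$ of $[0,1]$. So $n^{-1}\partial_{x_i}V=-2C_1\eta+\mathcal O(\eta)$, which is negative for a large enough $C_1$. With $C_1$ so fixed, the continuity of $V$ and the bound $|V|\le Cn^2$ follow from \eqref{definitions} and \eqref{bohm}.
\end{proof}

\section{Universality of Bulk Statistics}\label{Bulk}

In this section we prove Theorem~\ref{universality}. Throughout, we set
\[
K=\lceil n^{1/60}\rceil,\qquad\ell=\lceil n^{1/50}\rceil,\qquad N=\ell^4,\qquad\tau=N^5.
\]
Thus $K\log N=o(\ell)$ and $\tau=\mathcal O(n^{2/5})$. Paths in this section have variance $1$ and are labelled from bottom to top. Every $o(1)$ is uniform in the boundary data.

\subsection{Proof of Theorem~\ref{universality}}

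Let $\bm\lambda=(\lambda_j)_{\ell<|j|\le N}$ be a strictly increasing sequence with $|\lambda_j-j|\le K$. Define the interval $I=(\lambda_{-\ell-1},\lambda_{\ell+1})$ and the set $\mathcal X$ of strictly increasing tuples $\bm\xi=(\xi_j)_{|j|\le\ell}$ in $I$. Also define
\[
\Pi(z)=\prod_{\ell<|j|\le N}(z-\lambda_j)\prod_{j>N}\Big(1-\frac{z^2}{j^2}\Big),\qquad\Phi(\bm\xi)=\prod_{i<j}(\xi_j-\xi_i)\prod_j|\Pi(\xi_j)|.
\]
Let $\mathcal V\subset L^2(I)$ be the space of functions $p\Pi$, where $p$ is a real polynomial of degree at most $2\ell$. Let $\mathcal K$ be its reproducing kernel. The probability density on $\mathcal X$ proportional to $\Phi^2$ is an orthogonal polynomial ensemble, so its correlation functions are $\det[\mathcal K(a_i,a_j)]$; see \cite[Section 3.2]{AGZ}.

We will use the following two propositions, proven in Sections~\ref{LocalProof} and~\ref{KernelProof}, respectively. In the first, $(\bm\xi,\bm\lambda)$ denotes the combined increasing tuple of $2N+1$ points.

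\begin{prop}\label{local}
Let $(\bm\xi,\bm\lambda;\bm v;f;g)$ be strict boundary data on $[0,\tau]$ for $\bm\xi\in\mathcal X$. Suppose that $|v_j-j|\le K$ for $|j|\le N$, that $|f+N+1|\le K$, and that $|g-N-1|\le K$. Then there is a constant $c_*>0$, independent of $\bm\xi$, such that $Z_{f;g}^{(\bm\xi,\bm\lambda);\bm v}=(1+o(1))\,c_*\Phi(\bm\xi)$ uniformly on $\mathcal X$.
\end{prop}

\begin{prop}\label{kernel}
We have $\mathcal K(x,y)=\mathcal K_{\sin}(x,y)+o(1)$, uniformly for $(x,y)$ in compact sets.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{universality}]
Set $j_0=\lfloor ny_0\rfloor$. For $|j|\le N+1$ and $|s|\le\tau$, define
\[
X_j(s)=\frac n\theta\Big(x_{j_0-j}\Big(t_0+\frac{\theta^2s}n\Big)-G(t_0,y_0)-\partial_tG(t_0,y_0)\frac{\theta^2s}n\Big).
\]
These indices and times are in range because $\dist((t_0,y_0),\partial\mathfrak R)\ge n^{-1/2}$. The map $\bm x\mapsto\bm X$ takes Brownian bridges of variance $n^{-1}$ to ones of variance $1$, and $X_j(0)=z_{j_0-j}$. We apply Theorem~\ref{concentration} with $r=(\log n)^2$, together with a Taylor expansion of $G$. Since $n\varkappa=o(K)$ and $\tau^2=o(n)$, this gives $|X_j(s)-j|\le K$ for all such $(j,s)$, with probability at least $1-e^{-c(\log n)^2}$.

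Condition on everything except the paths $X_j(s)$ with $|j|\le N$ and $|s|<\tau$. Condition further on $\lambda_j=X_j(0)$, for $\ell<|j|\le N$. Let $\mathscr G$ be the event that the above bound holds for $X_{\pm(N+1)}$, for all $X_j(\pm\tau)$, and for $\bm\lambda$. By the Gibbs property, the conditional density of $\bm\xi=(X_j(0))_{|j|\le\ell}$ is proportional to the product of the partition functions on $[-\tau,0]$ and $[0,\tau]$. On $\mathscr G$, Proposition~\ref{local} applies to both (to the first after reversing time). So this density is $1+o(1)$ times the one proportional to $\Phi^2$, and its correlation functions are $(1+o(1))\det[\mathcal K(a_i,a_j)]$.

On $\mathscr G$, every other $z_j$ lies outside of $I\supset[-\ell/2,\ell/2]$, and so does not contribute to the sum in the theorem when $n$ is large. By Proposition~\ref{kernel}, the conditional expectation of that sum converges to the stated limit, uniformly on $\mathscr G$. The complement of $\mathscr G$ contributes at most $n^k\|F\|_\infty e^{-c(\log n)^2}=o(1)$.
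\end{proof}

\subsection{Proof of Proposition~\ref{local}}\label{LocalProof}

In this section we bound ratios of partition functions by those for straight walls.

\begin{proof}[Proof of Proposition~\ref{local}]
Write $Z(\bm\xi)=Z_{f;g}^{(\bm\xi,\bm\lambda);\bm v}$. We raise the data by setting $f'=K-N-1$, $g'=K+N+1$, and $v_j'=j+K$. At most $2K$ of the $\lambda_j$ lie at or below $f'$. Move them, in order, to distinct points between $f'$ and the first $\lambda_j$ above $f'$, and call the resulting sequence $\bm\lambda'\ge\bm\lambda$. The moved points lie within $3K$ of $-N$, both before and after the move. The new data are strict; let $Z'(\bm\xi)=Z_{f';g'}^{(\bm\xi,\bm\lambda');\bm v'}$. By \eqref{ratio},
\begin{equation}\label{upper}
\frac{Z(\bm\xi)}{Z(\widetilde{\bm\xi})}\le\frac{Z'(\bm\xi)}{Z'(\widetilde{\bm\xi})},\qquad\text{for all }\bm\xi\ge\widetilde{\bm\xi}\text{ in }\mathcal X.
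\end{equation}

Let $w=2N+2$, and let $p_j\in(-\frac12,\frac12)$ be the $j$-th entry of $w^{-1}((\bm\xi,\bm\lambda')-K)$. By Lemma~\ref{relax} with $d=2N+1$, and by \eqref{ground}, $Z'(\bm\xi)$ is a constant times $(1+o(1))\Phi'(\bm\xi)$, where
\[
\Phi'(\bm\xi)=\prod_{|j|\le N}\cos\pi p_j\prod_{i<j}(\sin\pi p_j-\sin\pi p_i).
\]
To compare $\Phi'$ with $\Phi$, set $H(p,q)=\partial_p\log\frac{\sin\pi p-\sin\pi q}{p-q}$. This function is smooth on $[-\frac14,\frac14]\times[-\frac12,\frac12]$, and $H(0,q)$ is odd in $q$. For $|i|\le\ell$, we have
\begin{align*}
\partial_{\xi_i}\log\frac{\Phi'}\Phi&=\frac1w\Big(\sum_{j\ne i}H(p_i,p_j)-\pi\tan\pi p_i\Big)\\
&\qquad+\sum_{\ell<|j|\le N}\Big(\frac1{\xi_i-\lambda_j'}-\frac1{\xi_i-\lambda_j}\Big)+\sum_{j>N}\frac{2\xi_i}{j^2-\xi_i^2}.
\end{align*}
Here $p_i=\mathcal O(\ell/N)$ and $p_j=j/w+\mathcal O(\ell/N)$ for all $j$. As $\sum_{|j|\le N}H(0,j/w)=0$, the first term is $\mathcal O(\ell/N)$. The second is $\mathcal O(K^2/N^2)$, and the third is $\mathcal O(\ell/N)$. The set $\mathcal X$ is convex, with $2\ell+1$ coordinates that each range over an interval of length $\mathcal O(\ell)$. So $\log(\Phi'/\Phi)$ varies on $\mathcal X$ by at most $\mathcal O(\ell^3/N)=o(1)$.

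Thus \eqref{upper} gives $(Z/\Phi)(\bm\xi)\le(1+o(1))(Z/\Phi)(\widetilde{\bm\xi})$ whenever $\bm\xi\ge\widetilde{\bm\xi}$. Lowering the data in the symmetric way gives the reverse inequality. Any two points of $\mathcal X$ are both comparable to their maximum, which lies in $\mathcal X$. Hence $Z/\Phi$ is constant on $\mathcal X$, up to a factor $1+o(1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{kernel}}\label{KernelProof}

In this section we show that $\mathcal V$ is locally close to the space of functions with frequencies in $[-\pi,\pi]$. Norms and inner products are those of $L^2(I)$, unless another space is indicated.

Given real nodes $(a_j)_{|j|\le\ell}$ with $|a_j-j|\le2K$, set $a_j=\lambda_j$ for $\ell<|j|\le N$, and define
\[
E(z)=\prod_{|j|\le N}\frac{z-a_j}{z-j},\qquad P(z)=E(z)\sin\pi z.
\]
By Euler's product for the sine, $P$ is a constant times $\Pi(z)\prod_{|j|\le\ell}(z-a_j)$. Its zeros are real, with $\mathcal O(K)$ of them in each unit interval. Suppose that $z$ is at distance at least $1$ from every nondegenerate segment $[j,a_j]$. Each real number lies in $\mathcal O(K)$ of these segments, so
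\begin{equation}\label{product}
\big|\log|E(z)|\big|\le\sum_{|j|\le N}\int_{[j,a_j]}\frac{dt}{|z-t|}\le CK\int_{-2N}^{2N}\frac{dt}{\max\{1,|z-t|\}}\le CK\log N.
\end{equation}
In particular, $N^{-CK}\le|P(x+\mathrm i)|\le N^{CK}$ for all real $x$. Recall that $N^{CK}=e^{o(\ell)}$.

Fix $\nu\in(0,1)$ and a compact set $J\subset\mathbb R$; in the rest of this section $c$ may depend on $\nu$ and $J$. Set
\[
k_\pm(z)=\frac{\sin(\pi\pm\nu)z}{\pi z}\,e^{-z^2/\ell}.
\]

\begin{lem}\label{christoffel}
For $x\in J$, we have $\mathcal K(x,x)\le1+\nu+o(1)$.
\end{lem}

\begin{proof}
Let $F\in\mathcal V$ have $\|F\|=1$; we must bound $F(x)^2$. For each $|j|\le\ell$, choose $a_j$ within $\frac18$ of $(1-K/\ell)j$ so that $|F(a_j)|\le2$. This is possible because these intervals lie in $I$. Each such $a_j$ is at distance at least $\frac12$ from all other zeros $\zeta$ of $P$, and so
\[
\frac{|P(a_j+\mathrm i)|}{|\partial_zP(a_j)|}=\prod_{\zeta\ne a_j}\big(1+(a_j-\zeta)^{-2}\big)^{1/2}\le e^{CK}.
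\]
Since the zeros are real, we also have $|P(y)/(y-a_j)|\le|P(y+\mathrm i)/(y+\mathrm i-a_j)|$ for real $y$. Lagrange's formula
\[
F(y)=\sum_{|j|\le\ell}\frac{F(a_j)\,P(y)}{\partial_zP(a_j)\,(y-a_j)}
\]
and \eqref{product} therefore give the crude bound $\|F\|_{L^2(\mathbb R)}\le N^{CK}$.

By partial fractions, $F$ is a linear combination of the functions $\sin(\pi z)/(z-j)$ with $|j|\le N$. So its Fourier transform is supported in $[-\pi,\pi]$. The Fourier transform of $k_+$ is the indicator of $[-\pi-\nu,\pi+\nu]$ convolved with a Gaussian density of variance $2/\ell$, and is thus within $2e^{-\nu^2\ell/4}$ of $1$ on $[-\pi,\pi]$. By this and the Gaussian decay of $k_+$,
\[
\Big|F(x)-\int_IF(y)\,k_+(x-y)\,dy\Big|\le e^{-c\ell}\|F\|_{L^2(\mathbb R)}=o(1).
\]
The lemma follows from the Cauchy--Schwarz inequality, as $\|k_+\|_{L^2(\mathbb R)}^2\le1+\nu/\pi$.
\end{proof}

\begin{lem}\label{approximate}
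For $x\in J$ and large $n$, there is $F_x\in\mathcal V$ with $\sup_{y\in I}|F_x(y)-k_-(y-x)|\le e^{-c\ell}$.
\end{lem}

\begin{proof}
Take $a_j=j$ for $|j|\le\ell$, let $m=\lfloor\ell/2\rfloor$, and set
\[
F_x(y)=\sum_{|j|\le m}\frac{k_-(j-x)\,P(y)}{\partial_zP(j)\,(y-j)},\qquad\text{so that }F_x\in\mathcal V.
\]
Given $y\in I$, let $\mathcal R$ be the rectangle $\{|\Real z|\le m',\ |\Imaginary z|\le\nu\ell/2\}$, where $m'\in\{m+\frac13,m+\frac23\}$ is chosen so that $\dist(y,\partial\mathcal R)\ge\frac16$. The zeros of $P$ in $\mathcal R$ are the integers $|j|\le m$, and they are simple. By the residue theorem,
\[
k_-(y-x)\mathbf 1_{y\in\mathcal R}-F_x(y)=\frac{P(y)}{2\pi\mathrm i}\oint_{\partial\mathcal R}\frac{k_-(z-x)\,dz}{P(z)(z-y)}.
\]
On $\partial\mathcal R$, the bound \eqref{product} applies and $|\sin\pi z|\ge ce^{\pi|\Imaginary z|}$. Since $(\Imaginary z)^2/\ell\le\nu|\Imaginary z|/2$ there, we obtain
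\[
\Big|\frac{k_-(z-x)}{P(z)}\Big|\le N^{CK}\exp\Big(-\frac{\nu|\Imaginary z|}2-\frac{(\Real z-x)^2}\ell\Big)\le e^{-c\ell}.
\]
The lemma follows, because $|P(y)|\le|P(y+\mathrm i)|\le N^{CK}$ and $|k_-(y-x)|\le e^{-c\ell}$ for $y\notin\mathcal R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kernel}]
Let $x\in J$, and write $\mathcal K_x=\mathcal K(\cdot,x)$ and $\mathcal S_x=\mathcal K_{\sin}(\cdot,x)$. By Lemma~\ref{approximate} and Plancherel's theorem,
\[
F_x(x)\ge1-\nu-o(1),\qquad\|F_x\|^2\le1+o(1),\qquad\|F_x-\mathcal S_x\|^2\le\nu+o(1).
\]
The reproducing property and Lemma~\ref{christoffel} then give
\[
\|\mathcal K_x-F_x\|^2=\mathcal K(x,x)-2F_x(x)+\|F_x\|^2\le3\nu+o(1).
\]
As $\nu$ is arbitrary, $\|\mathcal K_x-\mathcal S_x\|\to0$ uniformly on $J$. Hence $\mathcal K(x,y)=\langle\mathcal K_x,\mathcal K_y\rangle$ converges to $\int_{\mathbb R}\mathcal S_x\mathcal S_y=\mathcal K_{\sin}(x,y)$, uniformly for $x,y\in J$.
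\end{proof}

\begin{thebibliography}{99}

\bibitem{Agg} A.~Aggarwal. Universality for lozenge tiling local statistics. \emph{Ann. of Math.}, 198(3):881--1012, 2023.

\bibitem{AH} A.~Aggarwal and J.~Huang. Local statistics and concentration for non-intersecting Brownian bridges with smooth boundary data. arXiv:2308.04318, 2023.

\bibitem{AD} R.~Ahlswede and D.~E. Daykin. An inequality for the weights of two families of sets, their unions and intersections. \emph{Z. Wahrsch. Verw. Gebiete}, 43:183--185, 1978.

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet, and O.~Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{Ass} T.~Assiotis. Uniqueness for DLR equations of $\mathsf{Sine}_\beta$. arXiv:2609.06832, 2026.

\bibitem{BFG} F.~Bekerman, A.~Figalli, and A.~Guionnet. Transport maps for $\beta$-matrix models and universality. \emph{Comm. Math. Phys.}, 338:589--619, 2015.

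\bibitem{BH} P.~Bourgade and J.~Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617, 2026.

\bibitem{CH} I.~Corwin and A.~Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.}, 195:441--508, 2014.

\bibitem{Dys} F.~J. Dyson. A Brownian-motion model for the eigenvalues of a random matrix. \emph{J. Math. Phys.}, 3:1191--1198, 1962.

\bibitem{ERSY} L.~Erd\H{o}s, J.~A. Ram\'irez, B.~Schlein, and H.-T. Yau. Universality of sine-kernel for Wigner matrices with a small Gaussian perturbation. \emph{Electron. J. Probab.}, 15, 2010.

\bibitem{GH} S.~Ganguly and M.~Hegde. Sharp upper tail behavior of line ensembles via the tangent method. arXiv:2208.08922, 2022.

\bibitem{dG} P.-G. de~Gennes. Soluble model for fibrous structures with steric constraints. \emph{J. Chem. Phys.}, 48:2257--2259, 1968.

\bibitem{Gui} A.~Guionnet. First order asymptotics of matrix integrals; a rigorous approach towards the understanding of matrix models. \emph{Comm. Math. Phys.}, 244:527--569, 2004.

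\bibitem{GZ} A.~Guionnet and O.~Zeitouni. Large deviations asymptotics for spherical integrals. \emph{J. Funct. Anal.}, 188:461--515, 2002.

\bibitem{HKPV} J.~B. Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag. Determinantal processes and independence. \emph{Probab. Surv.}, 3:206--229, 2006.

\bibitem{HL} J.~Huang and B.~Landon. Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. \emph{Probab. Theory Related Fields}, 175:209--253, 2019.

\bibitem{JS} A.~Jevicki and B.~Sakita. The quantum collective field method and its application to the planar limit. \emph{Nuclear Phys. B}, 165:511--527, 1980.

\bibitem{Joh} K.~Johansson. Universality of the local spacing distribution in certain ensembles of Hermitian Wigner matrices. \emph{Comm. Math. Phys.}, 215:683--705, 2001.

\bibitem{KMcG} S.~Karlin and J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.}, 9:1141--1164, 1959.

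\bibitem{KR} S.~Karlin and Y.~Rinott. Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. \emph{J. Multivariate Anal.}, 10:467--498, 1980.

\bibitem{KM} A.~B.~J. Kuijlaars and E.~Mi\~na-D\'iaz. Universality for conditional measures of the sine point process. \emph{J. Approx. Theory}, 243:1--24, 2019.

\bibitem{LSY} B.~Landon, P.~Sosoe, and H.-T. Yau. Fixed energy universality of Dyson Brownian motion. \emph{Adv. Math.}, 346:1137--1332, 2019.

\bibitem{LY} B.~Landon and H.-T. Yau. Convergence of local statistics of Dyson Brownian motion. \emph{Comm. Math. Phys.}, 355:949--1000, 2017.

\bibitem{LT} B.~Laslier and F.~L. Toninelli. Lozenge tilings, Glauber dynamics and macroscopic shape. \emph{Comm. Math. Phys.}, 338:1287--1326, 2015.

\bibitem{Lub} D.~S. Lubinsky. A new approach to universality limits involving orthogonal polynomials. \emph{Ann. of Math.}, 170:915--939, 2009.

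\bibitem{Mat} A.~Matytsin. On the large-$N$ limit of the Itzykson--Zuber integral. \emph{Nuclear Phys. B}, 411:805--820, 1994.

\bibitem{Nel} E.~Nelson. Derivation of the Schr\"odinger equation from Newtonian mechanics. \emph{Phys. Rev.}, 150:1079--1085, 1966.

\bibitem{SS} G.~Schmeisser and F.~Stenger. Sinc approximation with a Gaussian multiplier. \emph{Sampl. Theory Signal Image Process.}, 6:199--221, 2007.

\bibitem{Shc} M.~Shcherbina. Change of variables as a method to study general $\beta$-models: bulk universality. \emph{J. Math. Phys.}, 55:043504, 2014.

\bibitem{Zam} J.-C. Zambrini. Variational processes and stochastic versions of mechanics. \emph{J. Math. Phys.}, 27:2307--2330, 1986.

\end{thebibliography}

\end{document}
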